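\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\En}{\mathcal E}
\newcommand{\D}{\mathcal D}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Kirchhoff's formula for arbitrary plates]{Kirchhoff's formula for condensers with plates of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the behaviour, as $h\downarrow0$, of the capacitance of two parallel copies of a plane set $E$ at distance $h$. Kirchhoff's formula for discs is extended, with error $o(1)$, to every set of finite area and finite perimeter, with no assumption of smoothness. It follows that the edge correction is of logarithmic order if and only if the perimeter is finite, and that a constant term exists if and only if, in addition, a renormalized self-inductance of the edge is finite. For plates with smooth boundary we find all the coefficients up to an error $o(h)$. The coefficient of $h\log^2h$ is $1/16\pi^2$ times the Euler characteristic of the plate.
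\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

For $E\subset\R^2$, let $C(E,h)$ be the capacitance, in Gaussian units, of the condenser in $\R^3$ with plates $E\times\{\pm h/2\}$. For the unit disc Kirchhoff \cite{Ki} found in 1877 that
\begin{equation}\label{kirch}
C(E,h)=\frac1{4h}+\frac1{4\pi}\Bigl(\log\frac{16\pi}h-1\Bigr)+o(1)\quad\text{as \ }h\downarrow0.
\end{equation}
The first proof is due to Hutson \cite{H}. Terms of order $h$ for the disc were studied in \cite{LL,Sh,Wi,CK}, and many further terms were derived in \cite{RR}; see also the survey \cite{FLM}. All this work depends on rotational symmetry.

The problem considered here is to find what replaces (\ref{kirch}) for an arbitrary plate, and to decide for which plates an expansion of this form holds at all. The closest earlier work is that of Soibelman \cite{S1,S2,S3}, who obtained an asymptotic expansion for plates with smooth boundary. It begins with $A/4\pi h+(P/8\pi^2)\log(1/h)$, where $A$ is the area and $P$ the perimeter. As reported in \cite{Ka}, the explicit calculation of the coefficients was carried through only for discs. In the engineering literature, Kuester \cite{Ku} derived approximations for plates of general shape which include a shape-dependent constant term. We claim no novelty for the first three terms when the boundary is smooth. To our knowledge, however, the constant term has not been established for non-smooth plates, and the terms following it have not been identified for a general smooth plate.

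Our main result (Theorem~\ref{main}) is that for {\it every\/} measurable set of finite area and finite perimeter,
\begin{equation}\label{intro1}
C(E,h)=\frac A{4\pi h}+\frac1{16\pi^2}\iint\limits_{\substack{x\in E,\ y\notin E\\ |x-y|>eh/4\pi}}\frac{dx\,dy}{|x-y|^3}+o(1).
\end{equation}
The plate may have corners, cusps, and infinitely many holes or components. If the perimeter is infinite, then $C(E,h)-A/4\pi h$ grows faster than $\log(1/h)$. A necessary and sufficient condition for an expansion of the form (\ref{kirch}) follows (Corollary~\ref{cor-iff}). It is fulfilled by all convex bodies, but not by all compact sets with boundary of finite length.

For a plate with smooth boundary and Euler characteristic $\chi$ we prove (Theorem~\ref{smooth}) that, with $\lambda=\log(2\pi e/h)$,
\begin{equation}\label{intro2}
C(E,h)=\frac A{4\pi h}+\frac{P\lambda}{8\pi^2}+\frac\Lambda{8\pi}+\frac h{16\pi^2}\bigl(\chi\lambda^2+2\Lambda_1\lambda-\pi\Lambda_2\bigr)+o(h).
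\end{equation}
Here $\Lambda,\Lambda_1,\Lambda_2$ are renormalized integrals of the function $\int_E|x-y|^{-3}\,dy$ and of its square, so no boundary value problem has to be solved to compute them. The capacitance thus determines the area, the perimeter and the Euler characteristic, as does the heat trace in Kac's problem \cite{Kac}.

In Section~\ref{sec2} we express the capacitance through a non-local quadratic form on the plane and introduce the constant $\Lambda$. Section~\ref{sec3} deals with smooth plates. There Maxwell's solution for the half-plane is transplanted to the plate along parallel curves, and is then corrected by an orthogonal projection, in the manner of Cartan's balayage \cite{Ca}. Section~\ref{sec4} contains the proof of (\ref{intro1}). After the divergent terms have been removed from the energy, we are left with an explicit term and a sum of squares, both of which concentrate on the reduced boundary and can be evaluated by blow-up.

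\section{Basic notions}\label{sec2}

We write $X\lesssim Y$ if $X$ is at most a constant times $Y$. The constant may depend on the plate and on fixed auxiliary functions, but never on the distance between the plates. Lebesgue measure is denoted by $|\cdot|$, and $B_R:=B(0,R)$ is the open disc of radius $R$.

\subsection{Capacitance. The energy form}

Put $a:=h/2$. For compact $E$, the number $4\pi C(E,h)$ is by definition the least Dirichlet integral of a function on $\R^3$ equal to $\pm1/2$ quasi everywhere on $E\times\{\pm a\}$. The minimizer is odd in $x_3$. Hence $8\pi C(E,h)$ is the least Dirichlet integral over $\{x_3>0\}$ of a function equal to $0$ on $\{x_3=0\}$ and to $1$ on $E\times\{a\}$. In other words, $2C(E,h)$ is the Green capacity of the upper plate in the half-space.

If the trace $f$ on the plane $\{x_3=a\}$ is prescribed, then by Fourier transformation the least Dirichlet integral equals
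\begin{equation}\label{form}
\En_a(f):=\frac1{4\pi^2}\int_{\R^2}|\xi|\bigl(1+\coth a|\xi|\bigr)|\hat f(\xi)|^2\,d\xi,\qquad f\in H^{1/2}(\R^2).
\end{equation}

\begin{definition}\label{def-cap} A {\it plate\/} is a measurable set $E\subset\R^2$ with $0<A:=|E|<+\infty$. We put
\[c_a(E):=\inf\bigl\{\En_a(f):\ f\in H^{1/2}(\R^2),\ f=1\text{ a.e.\ on }E\bigr\},\qquad C(E,h):=\frac{c_{h/2}(E)}{8\pi}.\]
\end{definition}

When finite, the infimum is attained by a function with values in $[0,1]$.

\begin{remark} Definition~\ref{def-cap} disregards sets of zero area. It agrees with the classical definition for every compact set whose boundary has finite length. Indeed, such a boundary has zero Newtonian capacity \cite[Chapter~III]{L}, and a quasicontinuous function in $H^{1/2}(\R^2)$ which equals $1$ a.e.\ on an open set does so quasi everywhere on that set. For any other compact set the classical capacitance is at least $C(E,h)$.\end{remark}

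Let $K_0$ be the modified Bessel function. Radial functions being identified with functions of $r=|x|$, define
\[w_0(r):=\frac1{2\pi r},\qquad v_a(r):=\frac1{\pi a}\sum_{i=1}^\infty K_0\Bigl(\frac{i\pi r}a\Bigr),\qquad w_a:=w_0+v_a,\]
and let $j_a:=\Delta w_a$ off the origin. Thus $j_0(r)=1/2\pi r^3$. Each of $K_0(s)$, $s|K_0'(s)|$, $s^2K_0(s)$ is $\lesssim s^{-1/2}e^{-s/2}$, and summation gives
\begin{equation}\label{ker}
0\le v_a(r)\lesssim r^{-1}e^{-r/a},\qquad |w_a'(r)|\lesssim r^{-2},\qquad 0\le j_a(r)-j_0(r)\lesssim r^{-3}e^{-r/a}.
\end{equation}
By the partial fraction expansion of $\coth$, the multiplier in (\ref{form}) equals $a^{-1}+|\xi|^2\hat w_a(\xi)$. Consequently,
\begin{align}
\En_a(f)&=\frac1a\int f^2\,dx+\frac12\iint\bigl(f(x)-f(y)\bigr)^2j_a(x-y)\,dx\,dy\label{jump}\\
&=\frac1a\int f^2\,dx+\iint\nabla f(x)\cdot\nabla f(y)\,w_a(x-y)\,dx\,dy.\label{grad}
\end{align}
Formula (\ref{grad}) is valid for compactly supported $f\in W^{1,4/3}$, the integral being absolutely convergent by the Hardy--Littlewood--Sobolev inequality. The operator associated with $\En_a$ is
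\begin{equation}\label{op}
\mathcal L_af=\frac fa-\operatorname{div}(w_a\ast\nabla f)=\frac fa+{\rm p.v.}\int\bigl(f(\cdot)-f(y)\bigr)j_a(\cdot-y)\,dy.
\end{equation}
It is the sum of the Dirichlet-to-Neumann operators of $\{x_3>a\}$ and $\{0<x_3<a\}$. From (\ref{jump}) we also obtain, for countably many functions $f_i$ with values in $[0,1]$,
\begin{equation}\label{sub}
\En_a\bigl(\sup_if_i\bigr)\le\sum_i\En_a(f_i).
\end{equation}

\subsection{Perimeter. Edge energy}\label{sec-per}

For the following facts see \cite[Chapter~3]{AFP}. The {\it perimeter\/} $P=P(E)\in(0,+\infty]$ of a plate is the total variation of $D1_E$. If $P<+\infty$, write $\sigma:=|D1_E|$ and $D1_E=-\nu\sigma$. By De Giorgi's theorem, for $\sigma$-a.e.\ $x$ and as $a\downarrow0$,
\begin{equation}\label{DG}
\frac{E-x}a\to\{z:\ z\cdot\nu(x)<0\}\text{ \ in }L^1_{\rm loc},\qquad \sigma_a^x:=\frac{\sigma(x+a\,\cdot)}a\to\sigma_0^x\text{ \ vaguely},
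\end{equation}
where $\sigma_0^x$ is length measure on the line $\nu(x)^\perp$.

We define the {\it edge energy\/} of a plate at scale $r>0$ by
\[\Pi_r(E):=\frac1{2\pi}\iint\limits_{x\in E,\ y\notin E,\ |x-y|>r}\frac{dx\,dy}{|x-y|^3}.\]

\begin{lemma}\label{l-Pi} For every plate, $\Pi_r(E)/\log(1/r)\to P/\pi$ as $r\downarrow0$. If $P<+\infty$, then $\Pi_{r/s}(E)-\Pi_r(E)\to(P/\pi)\log s$ for every $s>0$, and
\begin{equation}\label{Lambda}
\Pi_r(E)-\frac P\pi\log\frac{e^2}{2r}\quad\text{decreases, as $r\downarrow0$, to a limit \ }\Lambda=\Lambda(E)\in[-\infty,+\infty).
\end{equation}
\end{lemma}

\begin{proof} In polar coordinates,
\begin{equation}\label{cov}
\Pi_r(E)=\int_r^\infty\frac{\gamma(s)}{s^2}\,ds,\quad\text{where \ }\gamma(s):=\frac1{2\pi}\int_{S^1}\bigl|E\setminus(E+s\theta)\bigr|\,d\theta\le A.
\end{equation}
The quotient $2|E\setminus(E+s\theta)|/s=\|1_E-1_{E+s\theta}\|_1/s$ is at most the total variation of the directional derivative $D_\theta1_E$, and tends to it as $s\downarrow0$ by lower semicontinuity. If $P<+\infty$, this variation equals $\int|\nu\cdot\theta|\,d\sigma$. If $P=+\infty$, it is infinite for all but at most two $\theta$. In either case $\gamma(s)\le Ps/\pi$ and $\gamma(s)/s\to P/\pi$, and all the assertions follow.\end{proof}

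\begin{remark} Lemma~\ref{l-Pi} is of a well-known kind, cf.\ \cite{Da,Ga}. The energy $\Pi_r$ and its renormalized limit also occur in the theory of dipolar layers \cite{MS}.\end{remark}

\section{Plates with smooth boundary}\label{sec3}

\subsection{The half-plane}

The one-dimensional counterpart of $w_a$ is
\[W_a(t):=-\frac1\pi\log|t|+\int_\R v_a\bigl(\sqrt{u^2+t^2}\bigr)\,du=-\frac1\pi\log\Bigl[|t|\bigl(1-e^{-\pi|t|/a}\bigr)\Bigr].\]
On functions of one variable, (\ref{op}) reads $\mathcal L_af=f/a-(W_a\ast f')'$.

\begin{lemma}\label{l-half} There is a continuous function $F$ on $\R$, equal to $1$ on $(-\infty,0]$ and smooth and decreasing on $(0,\infty)$, with the following properties.
\begin{itemize}
\item[\rm(a)] $|F'(t)|\lesssim t^{-1/2}$ for $0<t\le1$; $|F^{(i)}(t)|\lesssim t^{-1-i}$ for $t\ge1$, $i=0,1,2$; and $\pi tF(t)\to1$ as $t\to+\infty$.
\item[\rm(b)] The function $V:=-W_1\ast F'$ is continuous, $V'=-F$ on $(0,\infty)$, and
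\[V(0)=\frac1\pi\log(\pi e),\qquad V(t)=-\frac1\pi\log t+o(1)\quad\text{as \ }t\to+\infty.\]
\end{itemize}
\end{lemma}

\begin{proof} We use the classical map of Helmholtz and Maxwell \cite{M},
\[Z=\frac1\pi(1+\omega+e^\omega),\qquad\omega=\alpha+{\rm i}\theta,\quad0<\theta<\pi.\]
It takes the strip conformally onto the upper half-plane slit along $\{t+{\rm i}:\ t\le0\}$. The bounded harmonic function $\theta/\pi$ of $Z$ equals $0$ on the real axis and $1$ on the slit. Let $F(t)$ be its value at $t+{\rm i}$. For $t>0$ this means that
\[F=\frac\theta\pi,\qquad e^\alpha=\frac{\pi-\theta}{\sin\theta},\qquad\pi t=1+\log\frac{\pi-\theta}{\sin\theta}+(\pi-\theta)\cot\theta.\]
In terms of $s=\pi-\theta$ we have $\pi t=\log(s/\sin s)+1-s\cot s$. This function has positive derivative on $(0,\pi)$, is analytic at $0$, and equals $s^2/2+O(s^4)$. For large $t$ we have $\pi t=1/F+\log(1/F)+O(F)$, the last term being analytic in $F$ at $0$. This gives (a).

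In particular, $-F'$ is a probability density in $L^{3/2}$ which is $O(t^{-2})$ at infinity. The continuity of $V$ and its behaviour at infinity follow. Since $\theta/\pi$ is harmonic across the ray $\{t+{\rm i}:\ t>0\}$, its two normal derivatives cancel there. Thus $\mathcal L_1F=F+V'=0$ on $(0,\infty)$. Finally, integrating along this ray, we get
\[\pi^2\int_0^tF=\operatorname{Im}\Bigl[\frac{\omega^2}2+(\omega-1)e^\omega\Bigr]_{{\rm i}\pi}^{\alpha+{\rm i}\theta}=\pi(\alpha+1)+(\pi-\theta)(\theta\cot\theta-1).\]
The right-hand side is $\pi\log(\pi et)+o(1)$ as $t\to+\infty$. Since $V(0)=V(t)+\int_0^tF$, the value of $V(0)$ follows.\end{proof}

\subsection{Parallel curves. The coefficients $\Lambda_1$ and $\Lambda_2$}

In the rest of this section $E$ is the closure of a bounded open set with $C^\infty$ boundary $\Gamma$, and $\chi$ is its Euler characteristic. Let $X(s)$ be the arc length parametrization of $\Gamma$, $\nu(s)$ the outer normal, and $\kappa(s)$ the curvature, so that $\int_\Gamma\kappa\,ds=2\pi\chi$. Write $d(x):=\operatorname{dist}(x,E)$.

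Fix $\delta>0$ so small that $x=X(s)+t\nu(s)$, $0\le t\le3\delta$, are coordinates on the outer collar of $\Gamma$, with $t=d(x)$ and Jacobian $1+t\kappa\ge1/2$. The parallel curve $\Gamma_t$ has normal $\nu$ and length $P+2\pi\chi t$. For $t,t'\in[0,3\delta]$ and $a\ge0$ put
\[\tau:=t-t',\qquad\bar P:=P+\pi\chi(t+t'),\qquad M_a(t,t'):=\int_{\Gamma_t}\int_{\Gamma_{t'}}\nu(x)\cdot\nu(y)\,w_a(x-y)\,ds_y\,ds_x.\]
Up to a constant factor, $M_0$ is Neumann's integral for the mutual inductance of the two curves.

\begin{lemma}\label{l-par} The following assertions hold uniformly for $\tau\ne0$.
\begin{itemize}
\item[\rm(a)] There is a symmetric function $N\in C^{1,1/2}([0,3\delta]^2)$ such that
\[M_0=-\frac{\bar P}\pi\log|\tau|+N,\qquad M_a=\bar P\,W_a(\tau)+N+O(a^2).\]
\item[\rm(b)] If $w$ is radial with $|w'(r)|\le r^{-2}$, and $x\in\Gamma_t$, then
\[\int_{\Gamma_{t'}}\nu(y)\cdot\nabla w(x-y)\,ds_y=\int_\R\frac\partial{\partial\tau}w\bigl(\sqrt{u^2+\tau^2}\bigr)\,du+O\bigl(1+\bigl|\log|\tau|\bigr|\bigr).\]
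\end{itemize}
\end{lemma}

\begin{proof} Let $x,y$ have coordinates $(s,t)$, $(s',t')$. For $s'$ near $s$, Taylor's formula gives $|x-y|^2=\tau^2+(s'-s)^2Q$, where $Q$ is smooth in all four variables and equals $(1+t\kappa)(1+t'\kappa)$ at $s'=s$. We may therefore replace $s'$ by the coordinate $u:=(s'-s)\sqrt Q$, and then
\[|x-y|=\varrho:=\sqrt{u^2+\tau^2}.\]
For $s'$ outside a fixed small neighbourhood of $s$, the distance $|x-y|$ is bounded away from zero.

(a) Inserting a smooth cutoff in $u$ and integrating in $s$, we obtain
\[M_a=\int_{-1}^1G(u,t,t')\,w_a(\varrho)\,du+R_a(t,t'),\]
where $G$ and $R_0$ are smooth and $R_a-R_0=O(a^2)$ by (\ref{ker}). We may replace $G$ by its even part in $u$. Since $G(0,t,t')=\int_\Gamma\sqrt{(1+t\kappa)(1+t'\kappa)}\,ds$, we have
\[G=\bar P+J,\qquad J=\tau^2G_1+u^2G_2,\]
with smooth $G_1,G_2$. The first derivatives of $J/\varrho$ in $(t,t')$ are bounded, and its second derivatives are $O(1/|u|)$. The gradient of $\int_{-1}^1J\varrho^{-1}\,du$ thus has modulus of continuity $O\bigl(\int_0^1\min\{1,\varepsilon/u\}\,du\bigr)=O(\varepsilon^{1/2})$. As
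\[\int_{-1}^1\varrho^{-1}\,du=-2\log|\tau|+2\log\bigl(1+\sqrt{1+\tau^2}\bigr),\]
the first formula follows. The second then follows from (\ref{ker}), which shows that both $\int_\R\varrho^2v_a(\varrho)\,du$ and $\int_{|u|>1}v_a(\varrho)\,du$ are $O(a^2)$.

(b) Near $s'=s$ we have $\nu(y)\cdot(x-y)=\tau+O(u^2)$ and $ds_y=(1+O(\varrho))\,du$. Hence the integrand on the left is $\bigl(\tau w'(\varrho)/\varrho+O(1/\varrho)\bigr)\,du$. The remaining parts of both integrals are bounded.\end{proof}

For $x\notin E$ put
\[k(x):=\frac1{2\pi}\int_E\frac{dy}{|x-y|^3}.\]
Also write $N_1(t):=\partial_tN(t,0)$ and $\Lambda_1:=N_1(0)$.

\begin{lemma}\label{l-coef} The constant $\Lambda$ in {\rm(\ref{Lambda})} equals $N(0,0)$. There is a number $\Lambda_2$ such that, as $t\downarrow0$,
\begin{align}
\int_{\{d>t\}}k\,dx&=-\frac P\pi\log t+\Lambda-\chi t\log t+\Lambda_1t+o(t),\label{k1}\\
\int_{\{d>t\}}k^2\,dx&=\frac P{\pi^2t}-\frac\chi\pi\log^2t+\frac{2\Lambda_1}\pi\log t+\Lambda_2+o(1).\label{k2}
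\end{align}
\end{lemma}

\begin{proof} By the divergence theorem, $k=-\operatorname{div}\int_\Gamma\nu(y)w_0(\cdot-y)\,ds_y$. This vector field is $O(|x|^{-2})$ at infinity, because $\int_\Gamma\nu\,ds=0$. A second application of the same theorem gives $\int_{\{d>t\}}k\,dx=M_0(t,0)$. Lemma~\ref{l-par}(a) now yields (\ref{k1}) with $N(0,0)$ in place of $\Lambda$ and, by differentiation,
\begin{equation}\label{kG}
\int_{\Gamma_t}k\,ds=\frac P{\pi t}+\chi\log t+\chi-N_1(t).
\end{equation}
The difference $\Pi_r(E)-\int_{\{d>r\}}k\,dx$ is the part of $\Pi_r(E)$ in which the point outside $E$ lies within distance $r$ of $E$. After rescaling by $r$ at each point of $\Gamma$, bounded convergence shows that it tends to
\[\frac P{2\pi}\int_{|z|>1,\ z_1>0}\frac{\min\{1,z_1\}}{|z|^3}\,dz=\frac P\pi\int_0^{\pi/2}(1-\log\cos\theta)\cos\theta\,d\theta=\frac P\pi\log\frac{e^2}2.\]
Hence $\Lambda=N(0,0)$.

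By Lemma~\ref{l-par}(b), $k=1/\pi t+O(1+|\log t|)$ on $\Gamma_t$. Writing $k^2=(k-1/\pi t)^2+2k/\pi t-1/\pi^2t^2$ and using (\ref{kG}), we get
\[\int_{\Gamma_t}k^2\,ds=\frac P{\pi^2t^2}+\frac2{\pi t}(\chi\log t-\Lambda_1)+O(t^{-1/2}).\]
Integration in $t$ gives (\ref{k2}).\end{proof}

\subsection{Expansion with error $o(h)$}

\begin{theorem}\label{smooth} Let $E$ be the closure of a bounded open set with $C^\infty$ boundary, and let $\Lambda,\Lambda_1,\Lambda_2$ be given by {\rm(\ref{k1})} and {\rm(\ref{k2})}. Then {\rm(\ref{intro2})} holds. Equivalently, with $\ell:=\pi^{-1}\log(\pi e/a)$,
\begin{equation}\label{exp}
c_a(E)=\frac Aa+P\ell+\Lambda+a\bigl(\pi\chi\ell^2+2\Lambda_1\ell-\Lambda_2\bigr)+o(a).
\end{equation}
\end{theorem}

\begin{proof} Fix a smooth non-increasing function $\zeta$ equal to $1$ on $(-\infty,\delta]$ and to $0$ on $[2\delta,\infty)$. Put
\[F_a(t):=F(t/a),\quad\varphi_a:=\zeta F_a,\quad m_a:=-\varphi_a',\quad\psi(t):=\frac{\zeta(t)}{\pi t},\quad f_a:=\varphi_a\circ d.\]
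By Lemma~\ref{l-half}(a), $m_a$ is a probability density on $(0,2\delta)$. Moreover, for $t>0$ we have $m_a(t)\lesssim1/t$, $\varphi_a(t)\lesssim a/t$, and $\varphi_a(t)/a\to\psi(t)$. The function $f_a$ belongs to $W^{1,4/3}$, has compact support, and equals $1$ on $E$. We shall compute $\En_a(f_a)$ and then $\En_a(f_a)-c_a(E)$. Integrals in $t$ without limits are taken over $(0,\infty)$.

{\it Step\/} 1. {\it The energy of\/} $f_a$. Let $U_a:=W_a\ast m_a$. By (\ref{grad}), the coarea formula and Lemma~\ref{l-par}(a),
\begin{equation}\label{en}
\En_a(f_a)=\frac Aa+PI_0+2\pi\chi I_1+\iint N(t,t')m_a(t)m_a(t')\,dt\,dt'+O(a^2),
\end{equation}
where $I_i:=\int t^i(\varphi_a^2/a+U_am_a)\,dt$. With $\rho_a:=\varphi_a/a+U_a'$, integration by parts gives
\[I_0=U_a(0)+\int\varphi_a\rho_a\,dt,\qquad I_1=\int\varphi_aU_a\,dt+\int t\varphi_a\rho_a\,dt.\]

Write $\beta_a:=(1-\zeta)F_a$. Then $U_a=V_a+Y_a$, where $V_a(t):=V(t/a)-\pi^{-1}\log a$ and $Y_a:=W_a\ast\beta_a'$. By Lemma~\ref{l-half}(b),
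\[V_a(0)=\ell,\qquad F_a=-aV_a'\text{ \ on }(0,\infty),\qquad V_a(t)\to-\frac1\pi\log t\text{ \ uniformly on }[\delta,2\delta].\]
The functions $\beta_a'$ and $\beta_a''$ vanish for $t<\delta$ and are $O(at^{-2})$. Hence $Y_a$ and $Y_a'$ are $O(a)$ on $[0,3\delta]$, and
\begin{equation}\label{rho}
\rho_a=-\frac{\beta_a}a+O(a)\text{ \ on }(0,3\delta],\qquad Y_a(0)=-\int W_a'\beta_a\,dt=a\int\frac{1-\zeta}{\pi^2t^2}\,dt+o(a).
\end{equation}
Since $\varphi_a=-a\zeta V_a'$, we also have
\[\int\varphi_a\,dt=a\ell-\frac a\pi\int\zeta'\log t\,dt+o(a),\qquad\int\varphi_aV_a\,dt=\frac{a\ell^2}2+\frac a{2\pi^2}\int\zeta'\log^2t\,dt+o(a).\]
Therefore
\begin{align*}
I_0&=\ell+a\int\frac{(1-\zeta)^2}{\pi^2t^2}\,dt+o(a),\\
I_1&=\frac{a\ell^2}2+\frac a{2\pi^2}\int\zeta'\log^2t\,dt-a\int\frac{\zeta(1-\zeta)}{\pi^2t}\,dt+o(a).
\end{align*}

As $N\in C^{1,1/2}$, we have $|N(t,t')-N(t,0)-N(0,t')+N(0,0)|\lesssim(tt')^{3/4}$. Since $\int t^{3/4}m_a\,dt\lesssim a^{3/4}$, the double integral in (\ref{en}) equals
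\[\Lambda+2\int N_1\varphi_a\,dt+O(a^{3/2})=\Lambda+2\Lambda_1\int\varphi_a\,dt+2a\int(N_1-\Lambda_1)\psi\,dt+o(a).\]
Collecting terms, we arrive at
\begin{equation}\label{step1}
\En_a(f_a)=\frac Aa+P\ell+\Lambda+a\bigl(\pi\chi\ell^2+2\Lambda_1\ell+\Xi\bigr)+o(a),
\end{equation}
where
\[\Xi:=\int\Bigl[\frac{P(1-\zeta)^2}{\pi^2t^2}-\frac{2\chi\zeta(1-\zeta)}{\pi t}+\frac{\zeta'}\pi\bigl(\chi\log^2t-2\Lambda_1\log t\bigr)+2(N_1-\Lambda_1)\psi\Bigr]\,dt.\]

{\it Step\/} 2. {\it The projection.} Let $r_a$ be the restriction of $\mathcal L_af_a$ to $E^c:=\R^2\setminus E$, where $f_a$ is smooth. We assert that
\begin{equation}\label{res}
r_a\to r_0:=\psi\circ d-k\quad\text{in \ }L^2(E^c).
\end{equation}
Pointwise convergence follows from the second expression in (\ref{op}), since $f_a\to1_E$ boundedly and $f_a=O(a)$ in $C^2$ near each point of $E^c$. The same expression gives $|r_a|\lesssim d^{-3}$ where $d\ge3\delta$. Where $0<t=d(x)<3\delta$, the first expression in (\ref{op}) and Lemma~\ref{l-par}(b) give
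\[|r_a(x)-\rho_a(t)|\lesssim\int\bigl(1+\bigl|\log|t-t'|\bigr|\bigr)m_a(t')\,dt'\lesssim1+|\log t|.\]
(To justify differentiation under the integral, apply the lemma to $w_a(\sqrt{r^2+\varepsilon^2})$ and let $\varepsilon\downarrow0$ in the sense of distributions. The last inequality uses $m_a(t')\lesssim1/t'$ for $|t'-t|<t/2$.) Since $\rho_a$ is uniformly bounded by (\ref{rho}), dominated convergence proves (\ref{res}).

The boundary being smooth, $C_0^\infty(E^c)$ is dense among the functions of $H^{1/2}$ which vanish a.e.\ on $E$. Hence
\[\En_a(f_a)-c_a(E)=\sup_{g\in C_0^\infty(E^c)}\Bigl[2\int r_ag\,dx-\En_a(g)\Bigr].\]
As $\En_a(g)\ge\|g\|_2^2/a$, the supremum is at most $a\|r_a\|_2^2$. Taking $g=ag_0$ with fixed $g_0$, we see that it is at least $a\bigl(2\int r_0g_0\,dx-\|g_0\|_2^2\bigr)+o(a)$. Since $g_0$ may be chosen arbitrarily close to $r_0$ in $L^2(E^c)$,
\begin{equation}\label{step2}
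\En_a(f_a)-c_a(E)=a\|r_0\|_2^2+o(a).
\end{equation}

{\it Step\/} 3. {\it The norm of\/} $r_0$. By (\ref{kG}), for $0<t\le2\delta$,
\[\int_{\Gamma_t}(2k\psi-\psi^2)\,ds=\frac{P\bigl(1-(1-\zeta)^2\bigr)}{\pi^2t^2}+\frac{2\chi\zeta(1-\zeta)}{\pi t}+\frac{2\zeta}{\pi t}(\chi\log t-\Lambda_1)-2(N_1-\Lambda_1)\psi.\]
Integrating over $t>\varepsilon$, the third term by parts, we obtain
\[\frac P{\pi^2\varepsilon}-\frac\chi\pi\log^2\varepsilon+\frac{2\Lambda_1}\pi\log\varepsilon-\Xi+o(1).\]
Subtracting this from (\ref{k2}) shows that $\|r_0\|_2^2=\Lambda_2+\Xi$. Together with (\ref{step1}) and (\ref{step2}), this proves (\ref{exp}).\end{proof}

\begin{remark} For the unit disc let $\mathbf K,\mathbf E$ be the complete elliptic integrals of modulus $\mu=1/(1+t)$. On $\Gamma_t$ one has $k=(2/\pi)\mu^2\,d\mathbf K/d\mu$, whence
\[\int_{\{d>t\}}k\,dx=\frac{4(\mathbf K-\mathbf E)}\mu,\qquad\int_{\{d>t\}}k^2\,dx=\frac4\pi\Bigl(\frac{\mathbf E^2}{1-\mu^2}-\mathbf K^2\Bigr).\]
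Thus $\Lambda=2\log8-4$, $\Lambda_1=\log8-1$, and $\pi\Lambda_2=2-\Lambda_1^2$. Formula (\ref{intro2}) becomes (\ref{kirch}) with $o(1)$ replaced by
\[\frac h{16\pi^2}\Bigl(\log^2\frac{16\pi}h-2\Bigr)+o(h),\]
in agreement with the known expansion for the disc \cite{CK,RR}.\end{remark}

\section{Plates of arbitrary shape}\label{sec4}

For $\eta\in L^1(\R^2)$ write $\eta^{(a)}:=a^{-2}\eta(\cdot/a)$.

\subsection{Capacity of small sets. Blow-up at the reduced boundary}

The first lemma is a form of the boxing inequality, cf.\ \cite{Gu}. The second rests on the familiar blow-up method, cf.\ \cite{FM}.

\begin{lemma}\label{l-box} For every measurable set $T$ of finite area, $c_a(T)\lesssim|T|/a+P(T)$, with an absolute constant.\end{lemma}

\begin{proof} Among the squares of a grid of mesh $a$ and their dyadic descendants, select the maximal squares $Q$ with $|T\cap Q|>|Q|/8$. They cover almost all of $T$. Let $l_Q$ be the side of $Q$. If $l_Q=a$, then $l_Q\le8|T\cap Q|/a$. If $l_Q<a$, then $|T\cap Q|\le|Q|/2$ by maximality, and the relative isoperimetric inequality bounds $l_Q$ by a constant times the perimeter of $T$ in the interior of $Q$. Thus $\sum l_Q\lesssim|T|/a+P(T)$.

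Let $f_Q$ be a standard bump function equal to $1$ on $Q$ and supported in the doubled square. The multiplier in (\ref{form}) is at most $a^{-1}+2|\xi|$, so that $\En_a(f_Q)\lesssim l_Q^2/a+l_Q\lesssim l_Q$. It remains to apply (\ref{sub}).\end{proof}

Let $E$ be a plate of finite perimeter, with $\sigma$ and $\nu$ as in Section~\ref{sec-per}. Given measurable functions $b_a\ge0$ on $\R^2$, define their {\it blow-ups\/} by $b_a^x(z):=a\,b_a(x+az)$. We call the family $(b_a)$ {\it dominated\/} if there is a non-negative $\eta\in L^1(\R^2)$ such that $b_a\le\sigma\ast\eta^{(a)}$ a.e., for all $a$.

\begin{lemma}\label{l-blow} {\rm(a)} For every $R>0$, and along any sequence $a\downarrow0$,
\[\liminf\int b_a\,dx\ge\int\Bigl(\liminf\frac1{2R}\int_{B_R}b_a^x\,dz\Bigr)\,d\sigma(x).\]
{\rm(b)} Let $(b_a)$ be dominated, and let $b\ge0$ be a function on $\R$. If for $\sigma$-a.e.\ $x$ we have $b_a^x(z)\to b(z\cdot\nu(x))$ locally in measure, then $\int b_a\,dx\to P\int_\R b\,dt<+\infty$.\end{lemma}

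\begin{proof} (a) By Fubini's theorem,
\[\int b_a\,dy\ge\int d\sigma(x)\int_{B(x,Ra)}\frac{b_a(y)\,dy}{\sigma(B(y,Ra))}=\int d\sigma(x)\int_{B_R}\frac{b_a^x(z)\,dz}{\sigma_a^x(B(z,R))}.\]
By (\ref{DG}), $\limsup_a\sup_{|z|\le R}\sigma_a^x(B(z,R))\le2R$ for $\sigma$-a.e.\ $x$. Now apply Fatou's lemma.

(b) If $g\ge0$ is a function on $\R$, then $(2R)^{-1}\int_{B_R}g(z\cdot\nu)\,dz$ increases to $\int_\R g\,dt$ as $R\to\infty$. Hence (a) and Fatou's lemma give
\[P\int_\R b\,dt\le\liminf\int b_a\,dx\le P\|\eta\|_1.\]
Enlarging $\eta$, we may assume that it is lower semicontinuous. Then $\liminf\sigma_a^x\ast\eta\ge\sigma_0^x\ast\eta$ pointwise. Here $\sigma_0^x\ast\eta$ is a function of $z\cdot\nu(x)$ whose integral over $\R$ is $\|\eta\|_1$. The same argument, applied to $\sigma\ast\eta^{(a)}-b_a\ge0$, therefore gives
\[P\|\eta\|_1-\limsup\int b_a\,dx\ge P\|\eta\|_1-P\int_\R b\,dt.\qedhere\]
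\end{proof}

To verify domination we use the pointwise Poincar\'e inequality. For every $r>0$ and a.e.\ $x$,
\begin{equation}\label{poin}
\vartheta_r(x):=\frac1{\pi r^2}\int_{B(x,r)}|1_E(y)-1_E(x)|\,dy\lesssim\int_{B(x,r)}\frac{d\sigma(y)}{|x-y|}.
\end{equation}
Thus, for each $R>0$, the family $(\vartheta_{Ra}/a)$ is dominated, with $\|\eta\|_1\lesssim R$.

\subsection{The general form of Kirchhoff's formula}

\begin{theorem}\label{main} Let $E$ be any plate. If $P<+\infty$, then {\rm(\ref{intro1})} holds, that is,
\begin{equation}\label{eq-main}
c_a(E)=\frac Aa+\Pi_{ea/2\pi}(E)+o(1)\quad\text{as \ }a\downarrow0.
\end{equation}
If $P=+\infty$, then $\bigl(c_a(E)-A/a\bigr)/\log(1/a)\to+\infty$.\end{theorem}

\begin{proof} Split the kernel $j_1$ as $p+n$, where $p(z):=j_0(z)1_{\{|z|>1\}}$. Then $p$ is a probability density. By (\ref{ker}), $0\le n(z)\lesssim|z|^{-3}e^{-|z|}$, and $n\ge j_0$ on $B_1$. Put $q_a:=1_{E^c}\,(p^{(a)}\ast1_E)$, so that $0\le q_a\le1$ and $\Pi_a(E)=a^{-1}\int q_a\,dx$.

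If $f=1$ a.e.\ on $E$, then by (\ref{jump})
\[\En_a(f)\ge\frac Aa+\frac1a\int_{E^c}\bigl[f^2+q_a(1-f)^2\bigr]\,dx\ge\frac Aa+\frac12\Pi_a(E).\]
In view of Lemma~\ref{l-Pi}, this settles the case $P=+\infty$. From now on let $P<+\infty$.

{\it Step\/} 1. {\it Decomposition of the energy.} For a measurable set $S$ and a measurable function $f:\R^2\to[0,1]$, write $g:=f-1_S$ and $q_S:=1_{S^c}\,(p\ast1_S)$, and define
\begin{multline*}
\D[S,f](x):=\bigl(g(x)-q_S(x)\bigr)^2+\frac12\int\bigl(g(x)-g(x+z)\bigr)^2p(z)\,dz\\+\frac12\int\bigl(f(x)-f(x+z)\bigr)^2n(z)\,dz.
\end{multline*}
This expression is convex in $f$. Its integral over a bounded set is lower semicontinuous when $S$ converges in $L^1_{\rm loc}$ and $f$ converges weak$^*$ in $L^\infty$. Indeed, once $z$ is restricted to an annulus, each term is the squared $L^2$-norm of a weakly convergent function.

Let $\D_af(x):=a^{-1}\D[E/a,f(a\,\cdot)](x/a)$. The blow-up of $\D_af$ at $x$ is $\D[(E-x)/a,f(x+a\,\cdot)]$. Now let $f\in H^{1/2}$, $0\le f\le1$. Substitute $f=1_E+g$ in the first term of (\ref{jump}) and in the part of the second term which corresponds to $p$. The latter part is the quadratic form $a^{-1}\int f\,(f-p^{(a)}\ast f)\,dx$, whose value at $1_E$ is $\Pi_a(E)$. We obtain
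\begin{equation}\label{dec}
\En_a(f)=\frac Aa+\Pi_a(E)-\frac1a\int q_a^2\,dx+\int\D_af\,dx+\frac2a\int_E(f-1)\bigl(2-p^{(a)}\ast1_E\bigr)\,dx.
\end{equation}
The last term is ${}\le0$, and it vanishes if $f=1$ a.e.\ on $E$.

Let $H:=\{z_1<0\}$. We identify functions of $z_1$ alone with functions on $\R$. By a {\it profile\/} we mean a measurable function $G:\R\to[0,1]$ equal to $1$ on $(-\infty,0)$. Define the absolute constants
\[\mu_1:=\int_\R q_H^2\,dt,\qquad\mu_2:=\inf_G\int_\R\D[H,G]\,dt,\]
the infimum being taken over all profiles. Both are finite, since $q_H(t)=1/\pi t$ for $t>1$.

{\it Step\/} 2. {\it The term containing\/} $q_a^2$. Since $p(z)\lesssim\int_1^\infty1_{B_R}(z)R^{-4}\,dR$, we have $q_a\lesssim\int_1^\infty\vartheta_{Ra}R^{-2}\,dR$. The Cauchy--Schwarz inequality and the bound $\vartheta_{Ra}\le1$ give
\[q_a^2\lesssim\int_1^\infty\vartheta_{Ra}\,R^{-5/2}\,dR.\]
By (\ref{poin}), the family $(q_a^2/a)$ is therefore dominated. By (\ref{DG}), its blow-ups converge locally in measure to $q_H^2(z\cdot\nu)$. Lemma~\ref{l-blow}(b) yields
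\begin{equation}\label{q2}
\frac1a\int q_a^2\,dx\to P\mu_1.
\end{equation}

{\it Step\/} 3. {\it The lower bound.} Let $\mu(R)$ be the infimum of $(2R)^{-1}\int_{B_R}\D[H,f]\,dz$ over all $f:\R^2\to[0,1]$ equal to $1$ a.e.\ on $H$. We first show that $\mu^*:=\sup_R\mu(R)\ge\mu_2$.

Choose $R_i\to\infty$ and admissible $f_i$ with $\int_{B_{R_i}}\D[H,f_i]\,dz\le2R_i(\mu^*+1/i)$. Let $\bar f_i$ be the average of $f_i(z_1,z_2+s)$ over $|s|\le R_i-\sqrt{R_i}$. For fixed $T$ and large $i$, convexity gives
\[\int_{(-T,T)^2}\D[H,\bar f_i]\,dz\le\frac T{R_i-\sqrt{R_i}}\int_{B_{R_i}}\D[H,f_i]\,dz.\]
Any weak$^*$ cluster point of $(\bar f_i)$ is independent of $z_2$, and so is a profile $G$. By lower semicontinuity, $\int_{-T}^T\D[H,G]\,dt\le\mu^*$ for all $T$. Hence $\mu_2\le\mu^*$.

By Lemma~\ref{l-box}, $c_a(E)$ is finite; let $f_a$ be the minimizer. If $x$ satisfies (\ref{DG}), every weak$^*$ cluster point of $f_a(x+a\,\cdot)$ equals $1$ a.e.\ on $\{z\cdot\nu(x)<0\}$. Lower semicontinuity, rotation invariance and Lemma~\ref{l-blow}(a) give $\liminf\int\D_af_a\,dx\ge P\mu(R)$ for every $R$. By (\ref{dec}) and (\ref{q2}),
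\begin{equation}\label{low}
\liminf_{a\downarrow0}\,\Bigl[c_a(E)-\frac Aa-\Pi_a(E)\Bigr]\ge P(\mu_2-\mu_1).
\end{equation}

{\it Step\/} 4. {\it A trial function.} Fix $\varepsilon>0$. There is a smooth profile $G$ with $\int_\R\D[H,G]\,dt<\mu_2+\varepsilon$ which equals $1$ on $(-\infty,t_0]$ and $0$ on $[t_1,\infty)$, for some $0<t_0<t_1$. To see this, note that $\int n(t,u)\,du$ is comparable to $t^{-2}$ near $0$ and decays exponentially. A profile for which $\int\D[H,G]\,dt$ is finite thus differs from a fixed smooth step function by an element of $H^{1/2}(\R)$, and the integral is continuous under perturbations in $H^{1/2}(\R)$. It therefore suffices to cut off a nearly optimal profile far to the right, translate it slightly to the right, and mollify.

Let $\phi$ be a smooth radial probability density, positive on $B_R$ and zero elsewhere, where $R:=t_1+1$. The function $U:=\phi\ast1_H$ decreases from $1$ to $0$ on $[-R,R]$, has $U'<0$ in the interior, and satisfies $U(0)=1/2$. Hence $G=\Psi\circ U$ for a smooth function $\Psi:[0,1]\to[0,1]$ which vanishes near $0$ and equals $1$ on $[s_0,1]$, where $s_0:=U(t_0)<1/2$. Put
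\[u_a:=\phi^{(a)}\ast1_E,\qquad\tilde f_a:=\Psi(u_a)\in H^1(\R^2),\qquad g_a:=\tilde f_a-1_E.\]
Then
\[|g_a|\lesssim|u_a-1_E|\lesssim\vartheta_{Ra},\qquad a|\nabla\tilde f_a|^2\lesssim|\nabla u_a|\le\sigma\ast\phi^{(a)},\]
and
\[\D_a\tilde f_a(x)\lesssim\frac1a\bigl(|g_a|+p^{(a)}\ast|g_a|+q_a^2\bigr)(x)+\int|z|^2n(z)\int_0^1a|\nabla\tilde f_a(x+saz)|^2\,ds\,dz.\]
As $\int|z|^2n(z)\,dz<+\infty$, the family $(\D_a\tilde f_a)$ is dominated. By (\ref{DG}), the functions $\tilde f_a(x+az)$ converge locally uniformly to $G(z\cdot\nu(x))$, and their gradients are uniformly bounded. The blow-ups of $\D_a\tilde f_a$ therefore converge locally in measure to $\D[H,G](z\cdot\nu(x))$. From Lemma~\ref{l-blow}(b), (\ref{dec}) and (\ref{q2}) we conclude that
\begin{equation}\label{up}
\limsup_{a\downarrow0}\,\Bigl[\En_a(\tilde f_a)-\frac Aa-\Pi_a(E)\Bigr]\le P(\mu_2-\mu_1+\varepsilon).
\end{equation}

{\it Step\/} 5. {\it Correction of the trial function.} The function $\tilde f_a$ need not equal $1$ on all of $E$, but the exceptional set has small capacity. Choose $s_1\in(s_0,1/2)$ and let $S_a:=E\cap\{u_a<s_1\}$. Since $1_{S_a}\le2|u_a-1_E|$, the family $(1_{S_a}/a)$ is dominated. Its blow-ups tend to $0$ locally in measure, because $U\ge1/2$ on $H$. Hence $|S_a|/a\to0$ by Lemma~\ref{l-blow}(b).

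Let $\zeta:[0,1]\to[0,1]$ be smooth, equal to $1$ on $[0,s_0]$ and to $0$ on $[s_1,1]$. By the product rule,
\[\bigl|D\bigl(1_E\,\zeta(u_a)\bigr)\bigr|(\R^2)\lesssim\int\zeta(u_a)\,d\sigma+\frac{|S_a|}a.\]
The right-hand side tends to $0$, since $u_a\to1/2$ $\sigma$-a.e. By the coarea formula, some superlevel set $T_a$ of $1_E\,\zeta(u_a)$, at a level in $(0,1)$, satisfies $P(T_a)\to0$. Moreover,
\[E\cap\{\tilde f_a<1\}\subset T_a\subset S_a.\]
Lemma~\ref{l-box} gives $c_a(T_a)\to0$. The maximum of $\tilde f_a$ and the minimizer for $T_a$ equals $1$ a.e.\ on $E$, so that $c_a(E)\le\En_a(\tilde f_a)+o(1)$ by (\ref{sub}).

As $\varepsilon$ is arbitrary, (\ref{low}) and (\ref{up}) now give
\[c_a(E)=\frac Aa+\Pi_a(E)+P(\mu_2-\mu_1)+o(1).\]
The constant $\mu_2-\mu_1$ does not depend on $E$. Comparison with (\ref{exp}) and (\ref{Lambda}) for one smooth plate shows that it equals $\pi^{-1}\log(2\pi/e)$. By Lemma~\ref{l-Pi}, this is (\ref{eq-main}).\end{proof}

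\subsection{Existence of the constant term. Examples}

\begin{corollary}\label{cor-iff} For every plate,
\[\lim_{h\downarrow0}\,\frac{C(E,h)-A/4\pi h}{\log(1/h)}=\frac P{8\pi^2}\in(0,+\infty].\]
If $P<+\infty$, then
\[\lim_{h\downarrow0}\,\Bigl[C(E,h)-\frac A{4\pi h}-\frac P{8\pi^2}\log\frac{2\pi e}h\Bigr]=\frac{\Lambda(E)}{8\pi}\in[-\infty,+\infty).\]
Consequently, $C(E,h)=A/4\pi h+\alpha\log(1/h)+\beta+o(1)$ for some real $\alpha,\beta$ if and only if $P<+\infty$ and, with $\gamma$ as in {\rm(\ref{cov})},
\begin{equation}\label{crit}
\int_0^1\Bigl(\frac P\pi-\frac{\gamma(s)}s\Bigr)\frac{ds}s<+\infty.
\end{equation}
\end{corollary}

\begin{proof} Combine Theorem~\ref{main} with Lemma~\ref{l-Pi} and (\ref{cov}).\end{proof}

\begin{corollary} Every convex body satisfies {\rm(\ref{crit})}. For a rectangle with sides $b,c$ and diagonal $D$,
\[C(E,h)=\frac{bc}{4\pi h}+\frac1{4\pi^2}\Bigl[b\log\frac{4\pi bc}{eh(D+b)}+c\log\frac{4\pi bc}{eh(D+c)}+2D\Bigr]+o(1).\]
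\end{corollary}

\begin{proof} For a convex body, $|E\setminus(E+s\theta)|=\int\min\{s,l(y)\}\,dy$, where $l(y)$ is the length of the chord in direction $\theta$ through $y\in\theta^\perp$. The function $l$ is concave on its support, and its maximum is at least the diameter of an inscribed disc. Hence $\{0<l<s\}$ has length $O(s)$, uniformly in $\theta$, and $\gamma(s)=Ps/\pi+O(s^2)$.

For the rectangle, $|E\setminus(E+z)|=bc-(b-|z_1|)^+(c-|z_2|)^+$. Radial integration shows that $\frac\pi2\Pi_r(E)$ equals, up to $o(1)$, the sum of
\begin{multline*}
\int_0^{\arctan(c/b)}\Bigl[(b\sin\theta+c\cos\theta)\log\frac b{r\cos\theta}-b\sin\theta+c\cos\theta\Bigr]\,d\theta\\
=b\log\frac br-c\log\frac{D+c}b+D+\frac{c^2-b^2}D\log\frac{eD}r
\end{multline*}
and the same expression with $b$ and $c$ interchanged. Now put $r=eh/4\pi$ and apply Theorem~\ref{main}.\end{proof}

\begin{remark} Condition (\ref{crit}) can fail for a compact set with boundary of finite length. Let $E$ consist of disjoint closed discs $E_i$ of radii $r_i=1/(i\log^2i)$, $i\ge2$, together with a single point at which they accumulate. On such unions the perimeter is additive and $\Pi_r$ is subadditive. Also $\Lambda(S)\le\Pi_1(S)\le|S|$ for every plate $S$ of finite perimeter, by (\ref{Lambda}). Since $\Lambda(E_i)=2r_i(\log8r_i-2)$ by scaling, we get
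\[\Lambda(E)\le|E|+\sum_{i=2}^m2r_i(\log8r_i-2)\to-\infty\quad\text{as \ }m\to\infty.\]
For this plate the logarithmic term of Kirchhoff's formula is correct but there is no constant term, whereas (\ref{intro1}) remains valid.\end{remark}

\end{document}
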